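\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\dtv}{\mathrm{d_{TV}}}
\newcommand{\eqd}{\overset{(d)}{=}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}

\title{\bf Poisson--Dirichlet universality for random surfaces\\
by counting and switching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take polygons with $2n$ sides in total, few of which are loops or bigons, and
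match the sides at random. Budzinski, Curien \& Petri proved that the proportion
of oriented edges going from the $i$-th to the $j$-th largest vertex converges to
$X_iX_j$, where $(X_i)$ is a Poisson--Dirichlet partition. We give a short proof
which uses neither an exploration of the surface nor characters. A first moment
bound shows that the two ends of a typical edge are asymptotically independent,
and the symmetry obtained by switching two edges then identifies the limit. The
argument also allows more loops and bigons.
\end{abstract}

\section{Introduction}

\subsection{Random gluings}

Let $\cP_n=\{p_1,p_2,\dots\}$ be the list of perimeters of a family of oriented
polygons, with $p_i\geq1$ and $\sum_i p_i=2n$. Choose a uniform perfect matching
of the $2n$ sides and glue matched sides in the way that respects the
orientations. The sides become the $n$ edges of a random multigraph
$\mathbf G_{\cP_n}$ drawn on a closed, possibly disconnected, surface. We write
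$\sL$ and $\sB$ for the numbers of polygons of perimeter $1$ (loops) and $2$
(bigons). As in \cite{BCP}, the sequence $(\cP_n)$ is called \emph{good} when
$\sL=o(\sqrt n)$ and $\sB=o(n)$.

List the vertices $v_1,v_2,\dots$ by non-increasing degree, breaking ties in any
way. Let $[i,j]$ be the number of oriented edges from $v_i$ to $v_j$. Thus a
self-loop at $v_i$ contributes $2$ to $[i,i]$, and $[i,j]=0$ if one of the two
vertices does not exist.

For $g\in\Sym_k$, let $\Lambda(g)$ be the non-increasing sequence of the cycle
lengths of $g$, divided by $k$ and completed by zeros. The only thing we need to
know about the Poisson--Dirichlet law $\mathsf{PD}(1)$ is the classical fact (see
\cite{ABT}) that, for $g_k$ uniform in $\Sym_k$,
\begin{equation}\label{eq:PD}
\Lambda(g_k)\xrightarrow[k\to\infty]{(d)}(X_i)_{i\geq1}\sim\mathsf{PD}(1).
\end{equation}
Convergence of random sequences and arrays always refers to finite-dimensional
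marginals.

\subsection{The universality theorem}

Our purpose is to give a simple proof of the main theorem of Budzinski, Curien \&
Petri \cite[Theorem~5]{BCP}, in the following slightly more general form.

\begin{theorem}[Poisson--Dirichlet universality]\label{thm:main}
Assume that
\begin{equation}\label{eq:hyp}
\sL/n\to0\qquad\text{and}\qquad\limsup_{n\to\infty}\sB/n<1 .
\end{equation}
Then, with $(X_i)_{i\geq1}\sim\mathsf{PD}(1)$,
\begin{equation}\label{eq:PDU}
\left(\frac{[i,j]}{2n}\right)_{i,j\geq1}\xrightarrow[n\to\infty]{(d)}
\big(X_iX_j\big)_{i,j\geq1}.
\end{equation}
If $(\cP_n)$ is good, then moreover the surface is connected with probability
tending to $1$.
\end{theorem}

In \cite{BCP} the convergence is proved for good sequences, and disconnected
gluings are sent to a cemetery point. The last assertion, which is also due to
these authors, shows that this convention does not matter. Some restriction on
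bigons is needed: if there are only bigons, each component has exactly two
vertices and they have the same degree.

\paragraph{Earlier work.}
Random gluings of triangles were studied by Brooks \& Makover \cite{BM} and by
Pippenger \& Schleich \cite{PS}. Using characters of the symmetric group, Gamburd
\cite{Gam} found the Poisson--Dirichlet limit of the degrees for polygons of equal
perimeter. His method was extended by Chmutov \& Pittel \cite{CP} to arbitrary
perimeters at least $3$, and by Teyssier \& Th\'evenin \cite{TT} to configurations
with no loop and $o(n)$ bigons. The character method controls the degree sequence
in total variation, but these results do not say which vertices the edges join.

The only proof of \eqref{eq:PDU} that we know of is the one in \cite{BCP}, which
reveals the surface edge by edge with a peeling process. It classifies the
possible peeling steps, bounds the number of loops and bigons created along the
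way, finds the scaling limit of the times at which vertices are completed, and
rules out several kinds of collisions between marked corners. None of these steps
is needed below.

\subsection{Plan and methods}

The proof consists of two observations about the finished surface.

In Section~\ref{sec:colors} we show that the two ends of a random edge look like
two independent corners. This is a union bound over colorings of the corners. A
$p$-gon contributes to it a factor close to $\Tr S^p$, where $S$ is a symmetric
matrix with $\Tr S^2=1$. The product of these factors is exponentially small
unless $S$ is nearly of rank one, and rank one means independence.

In Section~\ref{sec:switch} we consider the permutation that records how $k$
random corners are arranged around the vertices. By the first observation, we may
take these corners to be the ends of $k/2$ random edges. Switching two of these
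edges preserves the law of the gluing and multiplies the permutation by a double
transposition. This forces the permutation to be uniform in the limit, and
\eqref{eq:PDU} follows. Connectedness plays no role in the argument and is checked
separately in Section~\ref{sec:connected}.

Each tool has a history. First moment bounds for colorings and for connectedness,
as well as switchings, are standard for the configuration model; see \cite{Wor},
and \cite{BS} for the entropy inequalities that counting colorings produces.
Consistent sequences of induced permutations are the virtual permutations of
Kerov, Olshanski \& Vershik \cite{KOV}, and Tsilevich \cite{Tsi} characterized
$\mathsf{PD}(1)$ by their invariance under multiplication. The fact that a uniform
even permutation forgets its parity when most points are erased was used for
random surfaces by Even-Zohar \& Farber \cite{EF}. Recovering a random partition
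from finite samples is an idea of Kingman \cite{Kin}. We do not rely on any
statement from these papers.

\section{Coloring corners and the two ends of an edge}\label{sec:colors}

We assume \eqref{eq:hyp} from now on. Since $p-2\geq p/3$ for $p\geq3$, we have
\begin{equation}\label{eq:R}
\sR:=\sum_{i\,:\,p_i\geq2}(p_i-2)\ \geq\ \frac{2n-\sL-2\sB}{3},
\qquad\text{so that}\qquad\liminf_{n\to\infty}\frac{\sR}{n}>0.
\end{equation}

\subsection{Coding by permutations}

Number the sides from $1$ to $2n$, and give each corner the number of the side
which starts there. Let $\phi\in\Sym_{2n}$ send each side to the next one around
its polygon, and let $\alpha$ be the matching, seen as a uniform involution
without fixed points. Permutations are composed from right to left. The gluing
identifies the start of the side $x$ with the end of the side $\alpha x$, which is
the corner $\phi\alpha x$. Hence the vertices are the cycles of
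\[
\sigma=\phi\alpha,
\]
and the degree of a vertex is the length of the cycle. Viewing the vertices as
sets of corners (empty for large indices), we have
\[
[i,j]=\#\{x\in v_i:\alpha x\in v_j\},\qquad
\Lambda(\sigma)=(D_i)_{i\geq1}\quad\text{where } D_i=\frac{\#v_i}{2n}.
\]

\subsection{A first moment bound}

Let $c:\{1,\dots,2n\}\to\{1,\dots,q\}$ be a coloring of the corners. A
\emph{defect} of $c$ is a corner $x$ with $c(\sigma x)\neq c(x)$. The
\emph{profile} of $c$ is the symmetric probability distribution on pairs of colors
\[
\mu_{ab}=\frac1{2n}\#\{x: c(x)=a,\ c(\alpha x)=b\}.
\]
Its marginal $\nu_a=\sum_b\mu_{ab}$ is the law of the color of a uniform corner.
We measure the dependence between the two ends of an edge by
\[
\Delta(\mu)=\sum_{a,b}|\mu_{ab}-\nu_a\nu_b|\ \in[0,2].
\]

\begin{proposition}[Profiles are almost products]\label{prop:colors}
Fix $q\geq1$ and $\eps>0$. With probability tending to $1$, every coloring with
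$q$ colors and at most $q$ defects has a profile satisfying $\Delta(\mu)<\eps$.
\end{proposition}

\begin{proof}
To a symmetric probability distribution $\mu$ we attach the symmetric $q\times q$
matrix $S_{ab}=\sqrt{\mu_{ab}}$. The squares of its eigenvalues add up to
$\sum_{a,b}\mu_{ab}=1$, so its operator norm satisfies $\|S\|\leq1$. In case of
equality $S_{ab}=\pm u_au_b$ for a unit vector $u$, whence $\mu_{ab}=u_a^2u_b^2$
and $\Delta(\mu)=0$. By compactness, there is $\rho=\rho(q,\eps)<1$ such that
$\|S\|\leq\rho$ whenever $\Delta(\mu)\geq\eps$.

Fix a possible profile $\mu$ with $\Delta(\mu)\geq\eps$, and put
$n_{ab}=2n\mu_{ab}$. These are integers and the $n_{aa}$ are even. Below, the
constants in $O(1)$ depend only on $q$. Given two colorings $c,c'$, call
$(c(x),c'(x))$ the \emph{type} of $x$. We say that $(c,c')$ is a \emph{candidate}
if each type $(a,b)$ occurs $n_{ab}$ times and $c'(x)=c(\phi x)$ for all but at
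most $q$ values of $x$. This notion does not involve $\alpha$. Since
$\phi x=\sigma(\alpha x)$, if $c$ has profile $\mu$ and at most $q$ defects, then
$(c,c\circ\alpha)$ is a candidate.

For a given candidate, $c'=c\circ\alpha$ holds exactly when $\alpha$ matches the
points of type $(a,b)$ with those of type $(b,a)$, for all $a,b$. By Stirling's
formula, with the conventions $(-1)!!=0^0=1$, this has probability
\[
\frac{\prod_a(n_{aa}-1)!!\,\prod_{a<b}n_{ab}!}{(2n-1)!!}
\ \leq\ n^{O(1)}\prod_{a,b}\Big(\frac{n_{ab}}{2n}\Big)^{n_{ab}/2}
\ =\ n^{O(1)}\prod_{x}S_{c(x),c'(x)}.
\]
Let $T_{ab}=S_{ab}+1/n$. The entries of $S$ are at most $1$ and those of $T$ are
at least $1/n$, so the last product is at most $n^q\prod_xT_{c(x),c(\phi x)}$.
Each $c$ belongs to at most $(2nq)^q$ candidates $(c,c')$. The probability that
some coloring with at most $q$ defects has profile $\mu$ is therefore at most
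\begin{equation}\label{eq:traces}
n^{O(1)}\sum_c\prod_xT_{c(x),c(\phi x)}\ =\ n^{O(1)}\prod_i\Tr T^{p_i},
\end{equation}
where the sum runs over all colorings and factorizes over the polygons.

The matrix $T-S$ has operator norm and Frobenius norm both equal to $q/n$. Hence
\[
\Tr T\leq2q,\qquad
\Tr T^p\leq\|T\|^{p-2}\Tr T^2\leq(\rho+q/n)^{p-2}(1+q/n)^2\quad\text{for }p\geq2.
\]
At most $n$ polygons have $p_i\geq2$, so \eqref{eq:traces} is at most
$n^{O(1)}(2q)^{\sL}(\rho+q/n)^{\sR}e^{2q}$. This is exponentially small, by
\eqref{eq:R} and because $\sL=o(n)$. We conclude by summing over the at most
$(2n+1)^{q^2}$ profiles.
\end{proof}

\subsection{Cutting the vertices into arcs}

A sequence $z_1,\dots,z_k$ of distinct corners \emph{induces} a permutation of
$\{1,\dots,k\}$: it sends $i$ to $j$ if $z_j$ is the first of these corners to
appear in $\sigma z_i,\sigma^2z_i,\dots$ We compare two ways of choosing the
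corners, given $\alpha$.
\begin{itemize}
\item Let $(x_1,\dots,x_k)$ be uniform among all sequences of distinct corners,
and let $\tau_k$ be the permutation it induces.
\item For even $k$, let $(y_1,\dots,y_k)$ be uniform among the sequences of
distinct corners with $y_{2i}=\alpha y_{2i-1}$ for all $i\leq k/2$, and let
$\tau'_k$ be the permutation it induces.
\end{itemize}
We write $\dtv$ for the total variation distance between laws.

\begin{corollary}[An edge looks like two independent corners]\label{cor:indep}
As $n\to\infty$,
\begin{enumerate}
\item[(i)] $\sup_{i,j}\big|\frac{[i,j]}{2n}-D_iD_j\big|\to0$ in probability;
\item[(ii)] $\dtv(\tau_k,\tau'_k)\to0$ for every even $k$.
\end{enumerate}
\end{corollary}

\begin{proof}
Fix $q$ and let $\ell=\lceil2n/q\rceil$. Cut each cycle of $\sigma$ of length at
least $\ell$ into \emph{arcs} of consecutive corners, with lengths in
$[\ell,2\ell)$. Gather the shorter cycles into \emph{bundles}, adding whole cycles
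one at a time and starting a new bundle as soon as the current one has at least
$\ell$ corners. We make these choices by some deterministic rule. All the
resulting classes have fewer than $2\ell$ corners, and all but at most one have at
least $\ell$, so there are at most $q$ classes. Give each class its own color.
Only the last corner of an arc can be a defect. By Proposition~\ref{prop:colors},
the profile $\mu$ of this coloring satisfies $\E[\Delta(\mu)]\to0$.

(i) If $v_i$ and $v_j$ both have at least $\ell$ corners, they are unions of color
classes, so $[i,j]/2n$ and $D_iD_j$ differ by at most $\Delta(\mu)$. Otherwise
both numbers lie in $[0,1/q]$. Let $n\to\infty$ and then $q\to\infty$.

(ii) Condition on $\alpha$. If $k$ corners have distinct colors, the permutation
they induce is determined by their sequence of colors. Indeed, a corner in a
bundle is then the only one on its cycle, and corners on a long cycle come in the
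cyclic order of their arcs. Two of the $x_i$ share a color with probability at
most $\binom k2\frac{2\ell-2}{2n-1}\leq k^2/q$.

If we did not require the corners to be distinct, the color sequences of $(x_i)$
and $(y_i)$ would have laws $(\nu\otimes\nu)^{\otimes k/2}$ and
$\mu^{\otimes k/2}$, which are at distance at most $k\Delta(\mu)$. This
requirement changes each law by at most $k^2/n$. Averaging over $\alpha$, we get
\[
\dtv(\tau_k,\tau'_k)\leq\frac{k^2}{q}+k\,\E[\Delta(\mu)]+\frac{2k^2}{n}.
\]
Again let $n\to\infty$ and then $q\to\infty$.
\end{proof}

\section{Switching two edges and the Poisson--Dirichlet law}\label{sec:switch}

\begin{proposition}[Induced permutations become uniform]\label{prop:uniform}
For every $k\geq2$, the law of $\tau_k$ converges as $n\to\infty$ to the uniform
law on $\Sym_k$.
\end{proposition}

We first explain why this is enough.

\begin{proof}[Proof of \eqref{eq:PDU} given Proposition~\ref{prop:uniform}]
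Let $\widehat D_i$ be the proportion of $x_1,\dots,x_k$ that lie in $v_i$. Given
$\alpha$, the variable $k\widehat D_i$ is hypergeometric, so $\widehat D_i$ has
mean $D_i$ and variance at most $D_i/k$. Thus
$\E\sum_i(\widehat D_i-D_i)^2\leq1/k$. The non-increasing rearrangement of
$(\widehat D_i)$ is $\Lambda(\tau_k)$, and sorting two sequences does not increase
their uniform distance. Hence, for all $n\geq k$,
\[
\E\,\|\Lambda(\tau_k)-\Lambda(\sigma)\|_\infty\leq k^{-1/2}.
\]
Let $n\to\infty$ using Proposition~\ref{prop:uniform}, and then $k\to\infty$ using
\eqref{eq:PD}. We find that $\Lambda(\sigma)=(D_i)$ converges in law to $(X_i)$.
Together with Corollary~\ref{cor:indep}(i), this gives \eqref{eq:PDU}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:uniform}]
By diagonal extraction, it suffices to consider a subsequence along which each
$\tau_k$ converges in law to some $\pi_k$, and to show that $\pi_k$ is uniform.
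The $x_i$ are exchangeable, so the law of $\pi_k$ is invariant under conjugation.

\smallskip
\textsc{Switching.} Let $k\geq6$ be even. Replace the pairs
$\{y_1,y_2\},\{y_3,y_4\}$ of the matching by $\{y_1,y_4\},\{y_3,y_2\}$. More
precisely, consider the map
\[
(\alpha;\ y_1,y_2,y_3,y_4,y_5,\dots,y_k)\ \longmapsto\
\big(\alpha\,(y_1\,y_3)(y_2\,y_4);\ y_1,y_4,y_3,y_2,y_5,\dots,y_k\big).
\]
It is an involution of the finite set on which $(\alpha;y_1,\dots,y_k)$ is
uniformly distributed, so it preserves the law. It changes $\sigma$ into
$\sigma\,(y_1\,y_3)(y_2\,y_4)$. The permutation induced by the old sequence thus
becomes $\tau_k'\,(1\,3)(2\,4)$, and the one induced by the new sequence is its
conjugate by $(2\,4)$. This shows that $\tau'_k\eqd(2\,4)\,\tau'_k\,(1\,3)$. By
Corollary~\ref{cor:indep}(ii) the same identity holds for $\pi_k$, and conjugating
by $(2\,4)$ gives
\[
\pi_k\eqd\pi_k\,(1\,3)(2\,4).
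\]
By conjugation invariance again, $(1\,3)(2\,4)$ may be replaced here by any
product of two disjoint transpositions. Such products generate the alternating
group, since $k\geq5$. So $\mathbb P(\pi_k=g)$ depends only on the sign of $g$,
that is,
\begin{equation}\label{eq:bias}
\mathbb P(\pi_k=g)=\frac{1+\beta_k\sgn(g)}{k!}\quad\text{for all }g\in\Sym_k,
\qquad\text{with }|\beta_k|\leq1.
\end{equation}

\smallskip
\textsc{Removing the sign.} Erasing $k$ from its cycle turns $\tau_k$ into a copy
of $\tau_{k-1}$, hence $\pi_k$ into a copy of $\pi_{k-1}$. Under this operation,
$g\in\Sym_{k-1}$ has one preimage of the same sign (where $k$ is a fixed point)
and $k-1$ preimages of the opposite sign. Therefore, if \eqref{eq:bias} holds for
some $k\geq3$, it holds for $k-1$ with $\beta_{k-1}=-\frac{k-2}{k}\beta_k$.
Descending from a large even integer $K$, we see that \eqref{eq:bias} holds for
every $k\geq2$, and that
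\[
|\beta_k|\leq\prod_{j=k+1}^{K}\frac{j-2}{j}=\frac{k(k-1)}{K(K-1)}.
\]
Letting $K\to\infty$ gives $\beta_k=0$.
\end{proof}

\section{Connectedness for good sequences}\label{sec:connected}

It remains to check the last assertion of Theorem~\ref{thm:main}. Let $(\cP_n)$ be
good. By \eqref{eq:R}, for large $n$ we have $\sL\leq\sqrt n$ and $\sR\geq n/2$.
If the surface is disconnected, then for some $1\leq j\leq n/2$ there is a set of
polygons of total perimeter $2j$ whose sides are matched among themselves. Let
$N_j$ be the number of sets of polygons of total perimeter $2j$. The probability
of being disconnected is at most $\sum_{1\leq j\leq n/2}w_j$, where
\[
w_j=N_j\,\frac{(2j-1)!!\,(2n-2j-1)!!}{(2n-1)!!}.
\]

First fix $j$. The fraction is $O(n^{-j})$. A set counted by $N_j$ has $a$ loops,
$b$ bigons and $d$ other polygons, with $0<a+2b+3d\leq2j$. For each such triple
there are at most $\sL^a\sB^bn^d=o(n^{(a+2b+3d)/2})$ sets. Hence $N_j=o(n^j)$ and
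$w_j\to0$.

For a bound uniform in $n$, put $s=j/n\leq1/2$. By Stirling's formula, the ratio
of $(2m-1)!!$ to $(2m/e)^m$ stays between two positive constants. So, for an
absolute constant $C$,
\[
w_j\leq C\,N_j\,s^j(1-s)^{n-j}\leq C\prod_i\big(s^{p_i/2}+(1-s)^{p_i/2}\big),
\]
as one sees by expanding the product. A factor with $p_i=1$ is at most
$e^{\sqrt s}$. Since $s\leq1-s$, a factor with $p_i\geq2$ is at most
$(1-s)^{(p_i-2)/2}$. It follows that
\[
w_j\leq C\exp\big(\sL\sqrt s-\sR s/2\big)\leq C\exp\big(\sqrt j-j/4\big),
\]
which is summable in $j$. By dominated convergence $\sum_jw_j\to0$, and the proof
of Theorem~\ref{thm:main} is complete. \qed

\begin{thebibliography}{99}\small

\bibitem{ABT} R.~Arratia, A.~D.~Barbour and S.~Tavar\'e, \emph{Logarithmic
Combinatorial Structures: a Probabilistic Approach}, European Mathematical Society,
2003.

\bibitem{BS} \'A.~Backhausz and B.~Szegedy, \emph{On large-girth regular graphs
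and random processes on trees}, Random Structures Algorithms 53 (2018);
arXiv:1406.4420.

\bibitem{BM} R.~Brooks and E.~Makover, \emph{Random construction of Riemann
surfaces}, J. Differential Geom. 68 (2004).

\bibitem{BCP} T.~Budzinski, N.~Curien and B.~Petri, \emph{Universality for random
surfaces in unconstrained genus}, Electron. J. Combin. 26(4) (2019), P4.2;
arXiv:1902.01308.

\bibitem{CP} S.~Chmutov and B.~Pittel, \emph{On a surface formed by randomly
gluing together polygonal discs}, Adv. in Appl. Math. 73 (2016); arXiv:1503.01816.

\bibitem{EF} C.~Even-Zohar and M.~Farber, \emph{Random surfaces with boundary},
arXiv:2001.01713.

\bibitem{Gam} A.~Gamburd, \emph{Poisson--Dirichlet distribution for random Belyi
surfaces}, Ann. Probab. 34 (2006); arXiv:math/0501283.

\bibitem{KOV} S.~Kerov, G.~Olshanski and A.~Vershik, \emph{Harmonic analysis on
the infinite symmetric group}, Invent. Math. 158 (2004).

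\bibitem{Kin} J.~F.~C.~Kingman, \emph{The representation of partition structures},
J. London Math. Soc. (2) 18 (1978).

\bibitem{PS} N.~Pippenger and K.~Schleich, \emph{Topological characteristics of
random triangulated surfaces}, Random Structures Algorithms 28 (2006).

\bibitem{TT} L.~Teyssier and P.~Th\'evenin, \emph{Characters of symmetric groups:
sharp bounds on virtual degrees and the Witten zeta function}, arXiv:2411.04347.

\bibitem{Tsi} N.~V.~Tsilevich, \emph{Stationary random partitions of positive
integers}, Teor. Veroyatnost. i Primenen. 44 (1999), 55--73.

\bibitem{Wor} N.~C.~Wormald, \emph{Models of random regular graphs}, in Surveys in
Combinatorics 1999, Cambridge University Press, 1999.

\end{thebibliography}

\end{document}
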